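\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\Mb{\overline{\mathcal M}}
\def\fD{{\mathfrak D}}
\def\fP{{\mathfrak P}}
\def\fB{{\mathfrak B}}
\def\fL{{\mathfrak L}}
\def\Pic{\operatorname{Pic}}
\def\irr{{\mathrm{irr}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Discriminant divisors and moduli spaces of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of curves of genus $18$ with two marked points is of general type; nine points were previously required. In genus $15$, $16$ and $17$ we lower the required number of points to $7$, $4$ and $6$. The proofs start from the rank-$2$ Brill-Noether divisors recently computed by Farkas. The new tool is a discriminant construction, which turns an effective divisor in genus $g+1$ into one in genus $g$ with controlled slope, and which gives divisors of slope less than $6.595$ in genus $18$.
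\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about the moduli spaces $\Mb_{g,n}$ of stable pointed curves is to decide which of them are of general type. Without marked points, Harris, Mumford and Eisenbud \cite{h-m}, \cite{e-h} proved that $\Mb_g$ is of general type for $g\geq 24$, and Farkas, Jensen and Payne \cite{f-j-p} added $g=22,23$. Very recently, Farkas \cite{fa26} used vector bundles of rank $2$ to treat $g=19$ and $20$. In the other direction, $\Mb_g$ is uniruled for $g\leq 16$, the last case being due to Farkas and Verra \cite{f-v}.

Adding marked points makes the canonical class more positive, and Logan \cite{lo} showed that in each genus $g\geq4$ the spaces $\Mb_{g,n}$ eventually become of general type. The problem is then to find the threshold.

\begin{defn}\label{defn:f}
For $g\geq 4$, let $f(g)$ be the least $n$ such that $\Mb_{g,n'}$ is of general type for all $n'\geq n$.
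\end{defn}

We consider the four genera immediately below $19$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Over the complex numbers, we have
$$f(15)\leq 7,\qquad f(16)\leq 4,\qquad f(17)\leq 6,\qquad f(18)\leq 2.$$
In particular, $\Mb_{18,n}$ is of general type for every $n\geq 2$.
\end{thm}

The work of Logan and its refinement by Farkas \cite{fa09} gave $f(15)\leq10$, and $f(g)\leq 9$ for $g=16,17,18$. Kad\i k\"oyl\"u \cite{ka} subsequently obtained $f(16)\leq 8$ and $f(17)\leq 8$. As far as we know these were the best available bounds, so the theorem determines the Kodaira dimension of sixteen further spaces $\Mb_{g,n}$.

Our approach follows Logan and Farkas: one pulls back effective divisors under forgetful and gluing maps, averages over the marked points, and compares the result with the canonical class. For $g=15,16,17$, it is enough to apply this method to the new divisors of \cite{fa26}. For $\Mb_{18,2}$ something more is needed. Gluing the two marked points gives a map to $\Mb_{19}$, where Farkas has constructed a divisor of slope $845/132$. To use its pullback, we need a second divisor, on $\Mb_{18}$, of slope less than
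$$13-\frac{845}{132}=6.598\dots.$$
This is below the Brill-Noether value $6+12/19=6.631\dots$, and we know of no such divisor in the literature. We will produce one from the genus-$19$ divisor itself.

\begin{defn}\label{defn:slope}
An effective $\QQ$-divisor on $\Mb_{g,n}$ is \textbf{boundary-free} if its support contains no boundary divisor. If $D$ is boundary-free on $\Mb_g$, with class $a\lambda-\sum_h b_h\delta_h$ and $b_0>0$, its \textbf{slope} is $a/b_0$.
\end{defn}

For the divisors to which we apply it, this agrees with the usual slope $a/\min_h b_h$; see Theorem \ref{thm:fp}. Our construction works in every genus.

\begin{thm}\label{thm:descent}
Let $g\geq 3$, and suppose that $\Mb_{g+1}$ has a boundary-free divisor of slope $s\leq 10$. Set $\nu=2g-2$, and
$$r(t)=\frac{12\nu-10t-2t^2}{3\nu(3\nu-2t)},\qquad r=r(10-s).$$
Then for every $\epsilon>0$, there is a boundary-free divisor on $\Mb_g$ of slope less than
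$$\frac{s+12r}{1+r}+\epsilon.$$
Moreover, $\frac{s+12r}{1+r}\leq s+\frac{2(12-s)}{3g-1}$.
\end{thm}

In particular, $\Mb_{18}$ has divisors of slope less than $6.595$; see Corollary \ref{cor:18}.

The idea is that a divisor in genus $g+1$, restricted to nodal curves, gives a symmetric correspondence on each curve $C$ of genus $g$. Taking its discriminant with respect to one projection gives a finite set of points on $C$, and taking the discriminant again gives a condition on $C$ alone. Pushing forward products of pointed divisors is a familiar source of effective classes, used for instance by Farkas and Popa \cite{f-p}. The difficulty here is that we must intersect a divisor with itself, while knowing nothing about it except its class. The correspondence could be nonreduced, and even if it is reduced, its singular points give multiple components of the first discriminant. In either case the next discriminant vanishes identically. We get around this by using the integral structure of the Picard group to bound all multiplicities in terms of the class. This bound is strong enough that no transversality statement is required.

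The paper is organized as follows. In \S\ref{sec:bg} we fix notation and state the results we quote. In \S\ref{sec:crit} we give a numerical criterion for $\Mb_{g,n}$ to be of general type. In \S\ref{sec:disc} we study discriminants of possibly nonreduced divisors, and prove Theorem \ref{thm:descent}. We treat genus $18$ in \S\ref{sec:18}, and the other three genera in \S\ref{sec:proofs}.

\begin{rem}
Theorem \ref{thm:main} depends on two class computations from the preprint \cite{fa26}, which we state as Theorem \ref{thm:farkas} and use without reference to their proofs. Theorem \ref{thm:descent} is independent of \cite{fa26}. We do not claim that our bounds on $f(g)$ are sharp. In particular, we do not determine the Kodaira dimension of $\Mb_{17}$, $\Mb_{18}$ or $\Mb_{18,1}$.
\end{rem}

\section{Background on divisor classes}\label{sec:bg}

In this section we collect the standard facts we need, together with the four families of divisors which serve as input. We work over the complex numbers, with $g\geq 3$, and all divisors are taken on the moduli stacks.

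The boundary divisors of $\Mb_{g,n}$ are of three kinds. First, $\Delta_\irr$ is the closure of the locus of irreducible nodal curves. Next, for $S\subseteq\{1,\dots,n\}$ with $|S|\geq2$, the divisor $\Delta_S$ parametrizes curves on which the points of $S$ lie on a rational tail. Finally, for $1\leq h\leq g-1$, the divisor $\Delta_{h:S}=\Delta_{g-h:S^c}$ parametrizes curves with a node separating a genus-$h$ subcurve carrying exactly the points of $S$. We write $\delta$ in place of $\Delta$ for their classes, and $\delta_0,\delta_h$ when $n=0$. We set
$$\omega_i=\psi_i-\sum_{S\ni i}\delta_S.$$
This is the pullback of $\psi$ under the map to $\Mb_{g,1}$ remembering the $i$th point. The classes $\lambda$ and $\omega_i$ are nef, and $\kappa=12\lambda-\sum_h\delta_h$ is ample on $\Mb_g$; see \cite[Chapter XIV]{acg}. By \cite{a-c1}, the group $\Pic(\Mb_{g,n})$ is freely generated over the integers by $\lambda$, the $\omega_i$, and the boundary classes.

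\begin{notn}\label{notn:coeffs}
We write the class of a $\QQ$-divisor $D$ on $\Mb_{g,n}$ as
$$a\lambda+\sum_i c_i\omega_i-b\,\delta_\irr-\sum_S t_S\delta_S-\sum b_{h:S}\,\delta_{h:S},$$
with each boundary divisor appearing once, and we set
$$w(D)=\sum_i c_i,\qquad \tau(D)=\sum_{|S|=2}t_S.$$
We will also write the same class as $a\lambda+\sum_i c_i\psi_i-\sum_\Delta\beta_\Delta[\Delta]$. Then $\beta_\irr=b$, $\beta_{h:S}=b_{h:S}$, and $\beta_S=t_S+\sum_{i\in S}c_i$.
\end{notn}

The following is proved in \cite[\S2]{lo}, extending \cite{h-m}.

\begin{thm}[Harris-Mumford, Logan]\label{thm:canonical}
For $g\geq4$, the coarse moduli space of $\Mb_{g,n}$ is of general type provided that the class
$$K=13\lambda+\sum_i\omega_i-2\delta_\irr+\sum_S(|S|-2)\delta_S-2\sum\delta_{h:S}-\delta_{1:\emptyset}$$
is big.
\end{thm}

We use two kinds of pullbacks, for which we refer to \cite{a-c2}. Under a forgetful map $\Mb_{g,n'}\to\Mb_{g,n}$, the classes $\lambda$, $\omega_i$ and $\delta_\irr$ pull back to the classes of the same name. Every other boundary class pulls back to the sum of the boundary classes lying over it. Thus $a$, $b$, $w$, $\tau$ and $b_{1:\emptyset}$ are unchanged, as is the minimum of the $b_{h:S}$. We omit these pullbacks from the notation.

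Now let $\xi:\Mb_{g,n+2}\to\Mb_{g+1,n}$ glue the last two points. If $\Delta$ is a boundary divisor of the source, the node of its general member is also a node of the glued curve. Its type there determines a boundary divisor $\bar\Delta$ of the target. We then have
\begin{multline}\label{eq:gluing}
\xi^*\Big(a\lambda+\sum_{i\leq n}c_i\psi_i-\sum\beta_\Delta[\Delta]\Big)\\
=a\lambda+\sum_{i\leq n}c_i\psi_i+\beta_\irr(\psi_{n+1}+\psi_{n+2})-\sum\beta_{\bar\Delta}[\Delta].
\end{multline}
The image of $\xi$ is $\Delta_\irr$, so the pullback of a boundary-free divisor is effective.

We next recall Theorem 1.1 of \cite{f-p}, together with the inequality given by a pencil of plane cubics.

\begin{thm}[Farkas-Popa]\label{thm:fp}
A boundary-free divisor on $\Mb_g$ satisfies $b_1\geq12b_0-a$, and $b_h\geq(6h+18)b_0-(h+1)a$ for $2\leq h\leq \min(9,g/2)$. In particular, if $g\leq19$ and the slope is at most $7$, then $b_1\geq5b_0$, and $b_h\geq 2b_0$ for all $h\geq 1$.
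\end{thm}

\begin{cor}\label{cor:pullback}
Let $D$ be a boundary-free divisor of slope $s$ on $\Mb_{g+1}$, scaled so that $b_0=1$. Then $\xi^*D$ is an effective $\QQ$-divisor on $\Mb_{g,2}$, invariant under exchanging the marked points, with
$$a=s,\qquad c_1=c_2=b=1,\qquad t_{\{1,2\}}\geq 10-s.$$
If $g\leq18$ and $s\leq7$, it also has $b_{h:S}\geq1$ for all $h,S$, and $b_{1:\emptyset}\geq5$.
\end{cor}

\begin{proof}
Apply \eqref{eq:gluing} and Theorem \ref{thm:fp}. Both $\Delta_{\{1,2\}}$ and $\Delta_{1:\emptyset}$ have $\bar\Delta=\Delta_1$, so $t_{\{1,2\}}=b_1-2$ and $b_{1:\emptyset}=b_1$.
\end{proof}

Our main input consists of Theorems 2 and 5 of \cite{fa26}.

\begin{thm}[Farkas]\label{thm:farkas}
There are boundary-free divisors on $\Mb_{19}$ and $\Mb_{16}$ with classes
$$845\lambda-132\delta_0-\cdots\qquad\text{and}\qquad 550\lambda-84\delta_0-\cdots$$
respectively.
\end{thm}

The first is the closure of the locus of curves having a semistable bundle of rank $2$ with canonical determinant and ten sections. The second is the closure of the locus of curves having such a bundle with nine sections whose symmetric Petri map is not an isomorphism. We denote by $\fD$ and $\fP$ their respective multiples with $b_0=1$.

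Finally, we need two classical constructions.

\begin{thm}[Harris-Mumford, Logan]\label{thm:classical}
\mbox{}
\begin{enumerate}
\item There is an effective $\QQ$-divisor $\fB$ on $\Mb_{17}$ of class
$$\frac{20}{3}\lambda-\delta_0-\sum_{h=1}^8\frac{h(17-h)}{3}\delta_h.$$
\item Given positive integers $k_1,\dots,k_n$ with sum $g$, there is an effective divisor $\fL(k_1,\dots,k_n)$ on $\Mb_{g,n}$ with
$$a=-1,\quad b=0,\quad c_i=\binom{k_i+1}{2},\quad t_{\{i,j\}}=k_ik_j,\quad b_{h:S}\geq0.$$
\end{enumerate}
\end{thm}

Here $\fB$ is a multiple of the divisor of $9$-gonal curves \cite{h-m}, and $\fL(k_1,\dots,k_n)$ is defined by the condition $h^0(\sum k_ip_i)\geq2$; see \cite[\S5]{lo} and \cite{mu}.

\section{A general type criterion}\label{sec:crit}

Before constructing any divisors, we reduce the comparison with $K$ to a short list of inequalities. The main point is that among the rational tail divisors, only those with two marked points have to be considered.

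\begin{lem}\label{lem:tails}
If $D$ is boundary-free on $\Mb_{g,n}$, then $t_S\geq\sum_{\{i,j\}\subseteq S}t_{\{i,j\}}$ for every $S$.
\end{lem}

\begin{proof}
The fiber of $\Mb_{g,n}\to\Mb_g$ over a general curve $C$ is the Fulton-MacPherson space $C[n]$ of \cite{f-m}. It has a birational morphism $\mu$ to $C^n$, whose exceptional divisors are the $\Delta_S$ with $|S|\geq3$. The $(i,j)$ diagonal of $C^n$ pulls back to $\sum_{S\supseteq\{i,j\}}\Delta_S$, and each $\omega_i$ is a pullback from $C^n$.

The restriction $D_C$ of $D$ to $C[n]$ is effective and contains none of the $\Delta_S$. Hence $\mu^*\mu_*D_C-D_C$ is an effective combination of exceptional divisors. Its class is
$$\sum_{|S|\geq3}\Big(t_S-\sum_{\{i,j\}\subseteq S}t_{\{i,j\}}\Big)\delta_S.$$
The classes of the exceptional divisors are linearly independent, so these coefficients are nonnegative.
\end{proof}

\begin{prop}\label{prop:crit}
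Let $g\geq4$ and $n\geq1$. Suppose that there is an effective $\QQ$-divisor $D$ on $\Mb_{g,n}$ such that:
\begin{enumerate}
\item[(i)] $a<13$ and $b\geq2$;
\item[(ii)] $w(D)<n$ and $\tau(D)\geq0$;
\item[(iii)] $b_{h:S}\geq2$ for all $h,S$, and $b_{1:\emptyset}\geq3$.
\end{enumerate}
Then $f(g)\leq n$.
\end{prop}

\begin{proof}
The hypotheses are preserved by pullback to $\Mb_{g,n'}$ for $n'\geq n$, so it suffices to show that $K$ is big on $\Mb_{g,n}$. They are also preserved by averaging over permutations of the marked points. Deleting boundary components does not change $a$ or the $c_i$, and can only increase the remaining coefficients. We may therefore assume that $D$ is symmetric and boundary-free.

Then all the $c_i$ are equal to some $c<1$, and all the $t_{\{i,j\}}$ are equal and nonnegative. By Lemma \ref{lem:tails}, we have $t_S\geq0$ for every $S$. Consequently,
$$K-D=(13-a)\lambda+(1-c)\sum_i\omega_i+(\text{an effective boundary class}).$$
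The sum of the first two terms is nef. It is also big, because $\lambda$ is big and nef on $\Mb_g$, and so
$$\lambda^{3g-3}\omega_1\cdots\omega_n=(2g-2)^n\int_{\Mb_g}\lambda^{3g-3}>0.$$
Thus $K$ is big, and Theorem \ref{thm:canonical} applies.
\end{proof}

\section{Discriminant calculations}\label{sec:disc}

The goal of this section is to prove Theorem \ref{thm:descent}. We will pass from $\Mb_{g,2}$ to $\Mb_g$ by forgetting one point at a time. The divisors $\Delta_{h:S}$ play no role, so we remove them.

\begin{sit}\label{sit:open}
Fix $g\geq3$, and set $\nu=2g-2$. For $n=0,1,2$, let $U_n\subseteq\Mb_{g,n}$ be the complement of all the $\Delta_{h:S}$. For $n=0,1$, let $\pi:U_{n+1}\to U_n$ forget the last point. This is a proper flat family of nodal curves, with relative dualizing class $\omega_{n+1}$.
\end{sit}

Write $\delta=\delta_\irr$ and $\Delta=\Delta_{\{1,2\}}$, so that $\kappa=12\lambda-\delta$ on $U_0$. The group $\Pic(U_0)$ has integral basis $\lambda,\delta$. Adding $\omega_1$ gives a basis of $\Pic(U_1)$, and further adding $\omega_2,\Delta$ gives a basis of $\Pic(U_2)$. We have the standard formulas
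\begin{equation}\label{eq:push}
\pi_*\omega_{n+1}=\nu,\quad \pi_*(\omega_{n+1}^2)=\kappa,\quad \pi_*\Delta=1,\quad
\pi_*(\omega_2\Delta)=-\pi_*(\Delta^2)=\omega_1,
\end{equation}
the last two being for $n=1$.

We call a class in $\Pic(U_n)\otimes\RR$ \textbf{pseudoeffective} if it is a limit of classes of effective $\QQ$-divisors. A prime divisor of $U_{n+1}$ is \textbf{horizontal} if it dominates $U_n$, and \textbf{vertical} otherwise. The fiber of $\pi$ over the generic point of any divisor of $U_n$ is geometrically integral. Hence every vertical prime divisor is a pullback from $U_n$.

We first give a substitute for the discriminant which allows multiple components.

\begin{lem}\label{lem:disc}
In Situation \ref{sit:open}, let $D$ be an effective divisor on $U_{n+1}$, and let $M\geq0$ be an upper bound for the multiplicities of its horizontal components. Then
$$\pi_*\big(D\cdot(D+M\omega_{n+1})\big)$$
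is pseudoeffective.
\end{lem}

\begin{proof}
Write $\omega=\omega_{n+1}$, and $D=H+\pi^*V$ with $V$ effective and $H=\sum m_iZ_i$ a sum of distinct horizontal prime divisors. By the projection formula, the terms involving $V$ contribute a nonnegative multiple of $V$. For the remaining term, we have
\begin{multline*}
H\cdot(H+M\omega)=\sum_i m_i^2\,Z_i\cdot(Z_i+\omega)+\sum_{i\neq j}m_im_j\,Z_i\cdot Z_j\\
+\sum_i m_i(M-m_i)\,Z_i\cdot\omega.
\end{multline*}
All the coefficients are nonnegative, so we consider the three kinds of products in turn.

Let $Z=Z_i$. Since $Z$ is irreducible and horizontal, it is finite over the complement of a closed subset of codimension at least $2$ in $U_n$, which we may discard. As $Z$ is a Cartier divisor in a smooth stack, it is then also flat, and it is generically \'etale because we are in characteristic $0$. By adjunction, the relative dualizing sheaf of $Z$ is $\cO_Z(Z+\omega)$. The trace gives a section of this sheaf which is nonzero on the \'etale locus. The norm of this section, which is the discriminant of $Z\to U_n$, defines an effective divisor of class $\pi_*(Z\cdot(Z+\omega))$.

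For $i\neq j$, the product $Z_i\cdot Z_j$ is an effective cycle, so its pushforward is effective. Finally, $\omega$ is nef on $\Mb_{g,n+1}$, and hence is a limit of ample $\QQ$-classes. Each of these meets the closure of $Z_i$ in an effective class, so $\pi_*(Z_i\cdot\omega)$ is pseudoeffective.
\end{proof}

The key observation is that a valid choice of $M$ can be read off from the class of $D$. We begin with the simpler case of one marked point.

\begin{prop}\label{prop:one}
Let $A\in\Pic(U_0)\otimes\RR$. If $A+c\,\omega_1$ is pseudoeffective on $U_1$, then
$$3\nu A+2c\,\kappa$$
is pseudoeffective on $U_0$.
\end{prop}

\begin{proof}
The conclusion is linear in $(A,c)$. Passing to limits and clearing denominators, we may assume that $A+c\,\omega_1$ is the class of an effective divisor $D$. The coefficient of $\omega_1$ in the class of a prime divisor is an integer, equal to its degree on the fibers of $\pi$ divided by $\nu$. It is therefore $0$ for vertical divisors, and at least $1$ for horizontal ones. It follows that every horizontal component of $D$ has multiplicity at most $c$.

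If $c=0$, then $D$ is a pullback, and $A$ is effective. If $c>0$, then Lemma \ref{lem:disc} and \eqref{eq:push} show that
$$\pi_*\big((A+c\,\omega_1)(A+2c\,\omega_1)\big)=c\,(3\nu A+2c\,\kappa)$$
is pseudoeffective.
\end{proof}

With two marked points, a horizontal divisor need not have a positive coefficient of $\omega_2$. We instead use the involution $\iota$ of $U_2$ which exchanges the points.

\begin{lem}\label{lem:mult}
Let $D$ be an effective divisor on $U_2$ which is invariant under $\iota$ and does not contain $\Delta$. Write its class as $A+c(\omega_1+\omega_2)-t\Delta$, with $A\in\Pic(U_0)$. Then every horizontal component of $D$ has multiplicity at most $c$.
\end{lem}

\begin{proof}
Let $Z\neq\Delta$ be a prime divisor of $U_2$, with class $A_Z+c_1\omega_1+c_2\omega_2-t_Z\Delta$. For a general curve $C$, the restriction of $Z$ to $C\times C$ is effective, possibly zero, and does not contain the diagonal. Intersecting it with the two rulings and with the diagonal, we find
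$$\nu c_2-t_Z\geq0,\qquad \nu c_1-t_Z\geq0,\qquad c_1+c_2+t_Z\geq0.$$
The first inequality is strict if $Z$ is horizontal. Add the first two inequalities and twice the third. We conclude that the integer $e(Z):=c_1+c_2$ is always nonnegative, and is at least $1$ if $Z$ is horizontal.

The sum of the $e(Z)$ over the components of $D$, counted with multiplicity, is $2c$. Let $Z$ be a horizontal component of multiplicity $m$. If $\iota(Z)=Z$, then $c_1=c_2$, so $e(Z)\geq2$. Otherwise, $\iota(Z)$ is a second component of multiplicity $m$, and $e(\iota(Z))=e(Z)\geq1$. In both cases we obtain $2m\leq2c$.
\end{proof}

\begin{prop}\label{prop:two}
Let $D$ be an effective $\QQ$-divisor on $U_2$ which is invariant under $\iota$ and does not contain $\Delta$, with class $A+\omega_1+\omega_2-t\Delta$. Then $t\leq\nu$, and the class $A+r(t)\kappa$ is pseudoeffective on $U_0$, where $r(t)$ is as in Theorem \ref{thm:descent}.
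\end{prop}

\begin{proof}
The degree of $D$ on the fibers of $\pi$ is $\nu-t$, so $t\leq\nu$. Choose $c>0$ such that $cD$ has integer coefficients. By Lemma \ref{lem:mult}, we can apply Lemma \ref{lem:disc} to $cD$ with $M=c$. After dividing by $c^2$, we find that $\pi_*(D\cdot(D+\omega_2))$ is pseudoeffective on $U_1$.

To compute this class, set $B=A+\omega_1$, which is pulled back from $U_1$. Then
$$D\cdot(D+\omega_2)=B^2+B\cdot(3\omega_2-2t\Delta)+2\omega_2^2-3t\,\omega_2\Delta+t^2\Delta^2,$$
so \eqref{eq:push} gives
$$\pi_*\big(D\cdot(D+\omega_2)\big)=(3\nu-2t)A+2\kappa+(3\nu-5t-t^2)\,\omega_1.$$
Proposition \ref{prop:one} now shows that
$$3\nu(3\nu-2t)A+(12\nu-10t-2t^2)\,\kappa$$
is pseudoeffective. Since $3\nu-2t>0$, the proposition follows.
\end{proof}

We can now complete the passage from genus $g+1$ to genus $g$.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Scale the given divisor so that $b_0=1$. Pull it back under $\xi$, restrict to $U_2$, and delete $\Delta$ if it occurs as a component. By Corollary \ref{cor:pullback}, the result satisfies the hypotheses of Proposition \ref{prop:two}, with $A=s\lambda-\delta$ and with some $t\geq10-s\geq0$. Thus $t\leq\nu$, and $A+r(t)\kappa$ is pseudoeffective.

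The derivative of $r(t)$ is a positive multiple of $4t^2-12\nu t-6\nu$, so $r(t)$ is decreasing on $[0,\nu]$. Hence
$$-\frac23<r(\nu)\leq r(t)\leq r\leq r(0)=\frac{2}{3(g-1)}.$$
Because $\kappa$ is ample on $\Mb_g$, it follows that
$$A+r\kappa=(s+12r)\lambda-(1+r)\delta$$
is pseudoeffective on $U_0$, with $1+r>0$.

Choose an effective $\QQ$-divisor on $U_0$ whose class $a'\lambda-b'\delta$ is close to this one. We have $a'\geq0$, since complete curves pass through the general point of $\cM_g$. Take the closure in $\Mb_g$, and delete $\Delta_0$ if it occurs. We obtain a boundary-free divisor with $\lambda$-coefficient $a'$ and with $b_0\geq b'>0$, so its slope is at most $a'/b'$. This proves the first assertion. The second follows from the identity
$$\frac{s+12r}{1+r}=s+(12-s)\frac{r}{1+r}$$
and the bound $r\leq r(0)$.
\end{proof}

\begin{ex}
The divisor of $K3$ sections on $\Mb_{10}$ has slope $7$ by \cite{f-p}. With $g=9$ and $s=7$ we get $r=1/14$, and the theorem gives slopes arbitrarily close to $22/3$ on $\Mb_9$. The divisor of $5$-gonal curves has the smaller slope $36/5$, so the construction is not optimal in general. It is useful when the slope in genus $g+1$ lies well below the Brill-Noether value.
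\end{ex}

\section{The $g=18$ case}\label{sec:18}

We now apply the preceding results to Farkas' divisor $\fD$ on $\Mb_{19}$. It will be used twice: once directly, and once through its discriminant.

\begin{cor}\label{cor:18}
There is a boundary-free divisor on $\Mb_{18}$ of slope less than $6.595$.
\end{cor}

\begin{proof}
In Theorem \ref{thm:descent} we have $\nu=34$, $s=845/132$ and $10-s=475/132$. Multiplying the numerator and denominator of $r$ by $132^2$, we get
$$r=\frac{408\cdot132^2-10\cdot475\cdot132-2\cdot475^2}{102\cdot132\cdot(102\cdot132-950)}=\frac{6030742}{168488496}.$$
Therefore
$$\frac{s+12r}{1+r}=\frac{1150950564}{174519238}=6.59497\dots<6.595,$$
and we take $\epsilon$ sufficiently small.
\end{proof}

\begin{thm}\label{thm:18}
The space $\Mb_{18,n}$ is of general type for all $n\geq2$.
\end{thm}

\begin{proof}
Let $E$ be a divisor as in Corollary \ref{cor:18}, scaled so that $b_0=1$. On $\Mb_{18,2}$, consider the effective $\QQ$-divisor
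$$D=\frac{99}{100}\,\xi^*\fD+\frac{101}{100}\,E.$$
We check the conditions of Proposition \ref{prop:crit}, using Corollary \ref{cor:pullback} for the first term and Theorem \ref{thm:fp} for the second. We have $b=2$, and
$$a<\frac{99}{100}\cdot\frac{845}{132}+\frac{101}{100}\cdot6.595=6.3375+6.66095<13.$$
The second term does not contribute to $w$ or $\tau$, so $w(D)=1.98<2$ and $\tau(D)>0$. Each of $\xi^*\fD$ and $E$ has all $b_{h:S}\geq1$ and $b_{1:\emptyset}\geq5$, which gives condition (iii).
\end{proof}

\section{Proofs in the remaining cases}\label{sec:proofs}

It remains to treat $g=15,16,17$, where no discriminants are needed. In the first two cases we use the divisor $\fP$, whose slope is slightly larger than $13/2$, and correct its $\lambda$-coefficient with one of Logan's divisors.

\begin{prop}\label{prop:15-16}
We have $f(16)\leq4$ and $f(15)\leq7$.
\end{prop}

\begin{proof}
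The divisor $2\fP$ has $\lambda$-coefficient $13+2/21$. On $\Mb_{16,4}$, set
$$D=2\fP+\frac{49}{500}\,\fL(4,4,4,4).$$
Since $49/500>2/21$, we have $a<13$, and $b=2$. Theorem \ref{thm:classical} gives $w(D)=40\cdot49/500=3.92<4$ and $\tau(D)>0$. Condition (iii) of Proposition \ref{prop:crit} holds for $2\fP$ by Theorem \ref{thm:fp}, and the second term can only increase the $b_{h:S}$.

On $\Mb_{15,7}$, set
$$D=2\,\xi^*\fP+\frac1{10}\,\fL(3,2,2,2,2,2,2).$$
Again $a<13$ and $b=2$. We have $w(D)=4+24/10<7$, and both terms have $\tau>0$. Condition (iii) follows from Corollary \ref{cor:pullback}. Thus Proposition \ref{prop:crit} applies in both cases.
\end{proof}

In genus $17$ we glue two pairs of points. Some care is required, since we do not know that $\fD$ meets the locus of irreducible $2$-nodal curves properly.

\begin{prop}\label{prop:17}
We have $f(17)\leq6$.
\end{prop}

\begin{proof}
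Set $s=845/132$, and let $D_1$ be obtained from the divisor $\xi^*\fD$ on $\Mb_{18,2}$ by deleting all boundary components. By Corollary \ref{cor:pullback}, its class has the form
$$s\lambda+\psi_1+\psi_2-\sum\beta_\Delta[\Delta],$$
with all $\beta_\Delta\geq1$ and with $\beta_{\{1,2\}}\geq12-s$. Write $u=\beta_\irr\geq1$.

The divisor $\Delta_{1:\emptyset}$ is covered by the curves obtained by attaching a pencil of plane cubics, along a base point, to a fixed pointed curve. On such a curve $\lambda$, $\delta_\irr$ and $\delta_{1:\emptyset}$ have degrees $1$, $12$ and $-1$, while the $\psi_i$ and the other boundary classes have degree $0$. As $D_1$ does not contain $\Delta_{1:\emptyset}$, we obtain $\beta_{1:\emptyset}\geq12u-s$.

Now let $D_2$ be the pullback of $D_1$ under the map $\Mb_{17,4}\to\Mb_{18,2}$ gluing the third and fourth points. It is effective because $D_1$ is boundary-free. By \eqref{eq:gluing}, it has
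$$a=s,\qquad b=u,\qquad (c_1,c_2,c_3,c_4)=(1,1,u,u),\qquad b_{h:S}\geq0.$$
After gluing, the node of a general member of $\Delta_{\{1,2\}}$ keeps its type, and that of $\Delta_{\{3,4\}}$ has type $\Delta_{1:\emptyset}$. For the other four pairs, the node becomes nonseparating. Hence, with the $\beta$'s still denoting the coefficients of $D_1$,
\begin{align*}
\tau(D_2)&=(\beta_{\{1,2\}}-2)+(\beta_{1:\emptyset}-2u)+4\big(u-(1+u)\big)\\
&\geq(10-s)+(10u-s)-4\geq16-2s>0.
\end{align*}

On $\Mb_{17,6}$, set
$$D=\frac{10}{7u}\,D_2+\frac47\,\fB.$$
Then $b=2$ and $\tau(D)>0$. Since $u\geq1$, we have
$$a\leq\frac{10}{7}\cdot\frac{845}{132}+\frac{80}{21}<12.96,\qquad
w(D)=\frac{10(2+2u)}{7u}\leq\frac{40}{7}<6.$$
Finally, the second term alone gives $b_{h:S}\geq\frac47\cdot\frac{16}{3}>3$ for all $h,S$. We conclude by Proposition \ref{prop:crit}.
\end{proof}

Theorem \ref{thm:18} and Propositions \ref{prop:15-16} and \ref{prop:17} together prove Theorem \ref{thm:main}.

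\begin{rem}
The divisors of Corollary \ref{cor:18} have slope too large to say anything about the Kodaira dimension of $\Mb_{18}$ itself, for which one would want slope below $13/2$. Part of the loss in Theorem \ref{thm:descent} comes from allowing the largest conceivable multiplicities in Lemma \ref{lem:disc}. Any information on the multiplicities and singularities of the correspondence cut out by $\fD$ on a general curve of genus $18$ could be used to reduce this part of the loss.
\end{rem}

\begin{thebibliography}{ACG11}

\bibitem[AC87]{a-c1}
E.~Arbarello and M.~Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology \textbf{26} (1987), 153--171.

\bibitem[AC98]{a-c2}
E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{88} (1998), 97--127.

\bibitem[ACG11]{acg}
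E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, volume II}, Springer, 2011.

\bibitem[EH87]{e-h}
D.~Eisenbud and J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem[Far09]{fa09}
G.~Farkas, \emph{Koszul divisors on moduli spaces of curves}, Amer. J. Math. \textbf{131} (2009), 819--867.

\bibitem[Far26]{fa26}
G.~Farkas, \emph{Non-abelian Brill-Noether divisors and the Kodaira dimension of $\Mb_{19}$ and $\Mb_{20}$}, arXiv:2612.45211.

\bibitem[FJP25]{f-j-p}
G.~Farkas, D.~Jensen and S.~Payne, \emph{The Kodaira dimensions of $\Mb_{22}$ and $\Mb_{23}$}, Camb. J. Math. (2025).

\bibitem[FP05]{f-p}
G.~Farkas and M.~Popa, \emph{Effective divisors on $\Mb_g$, curves on $K3$ surfaces, and the slope conjecture}, J. Algebraic Geom. \textbf{14} (2005), 241--267.

\bibitem[FV26]{f-v}
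G.~Farkas and A.~Verra, \emph{The moduli space of curves of genus $16$ is uniruled}, arXiv:2610.12364.

\bibitem[FM94]{f-m}
W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.

\bibitem[HM82]{h-m}
J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[Kad]{ka}
\.I.~Kad\i k\"oyl\"u, \emph{Maximal rank divisors on $\Mb_{g,n}$}, Ann. Sc. Norm. Super. Pisa Cl. Sci.

\bibitem[Log03]{lo}
A.~Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. \textbf{125} (2003), 105--138.

\bibitem[M\"ul13]{mu}
F.~M\"uller, \emph{The pullback of a theta divisor to $\Mb_{g,n}$}, Math. Nachr. \textbf{286} (2013), 1255--1266.

\end{thebibliography}

\end{document}
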